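# Distances Between Sample Covariance Matrices Under Minimal Moment and Smoothness Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study distances between independent sample covariance matrices (SCMs) that are sums of traces of products of functions of the individual matrices, when the sample sizes are comparable to the dimension. Pereira, Mestre and Gregoratti proved a central limit theorem for these distances for Gaussian observations, analytic functions and aspect ratios different from one, assuming a nondegenerate asymptotic covariance. We prove the theorem, with explicit mean and covariance, for observations with a finite fourth moment, all aspect ratios, and all functions with one derivative in $L^p$ for some $p>1$. This includes every Lipschitz function and every positive power. The fourth moment is necessary, and the range of Sobolev spaces is exact. We also derive a lower bound on the asymptotic covariance, which makes the nondegeneracy hypothesis automatic for the usual distances.

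**Index Terms.** Covariance matrix distance, central limit theorem, random matrix theory, non-Gaussian observations.

## I. Introduction

Many clustering and classification procedures describe a block of multivariate data by its sample covariance matrix (SCM), and compare blocks through a distance between these matrices. Examples arise in array processing, wireless communications and the analysis of biomedical signals. The error probability of such a procedure is determined by the joint law of several distances. Since the number of observations is often comparable to their dimension, it is natural to approximate this law by letting both grow at the same rate.

Pereira, Mestre and Gregoratti [1, Theorem 2] obtained such an approximation for sums of terms $M^{-1}\mathrm{tr}[f(\hat R_1)g(\hat R_2)]$. Their central limit theorem (CLT) has four restrictions. The observations are Gaussian, the functions are analytic around the spectrum, the ratios between dimension and sample size do not tend to one, and the asymptotic covariance is assumed to be uniformly positive definite.

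More is known for a single SCM. Bai and Silverstein [2] proved the CLT for $\mathrm{tr}f(\hat R)$ with $f$ analytic. Najim and Yao [3] allowed a general fourth cumulant, with $f\in C^3$ for the fluctuations and $f\in C^{18}$ for the bias. Hu, Yang and Han [4] treated $\mathrm{tr}[f(\hat R)B]$ under four moments, for analytic $f$ and deterministic $B$. Lower regularity has been reached for white SCMs and Wigner matrices [5]–[7], and weighted traces of functions of a Wigner matrix were studied in [8]. For several matrices, Bryc [9] considered polynomials in independent complex Wishart matrices.

Our contributions are as follows.

- We prove that $\mathrm{tr}[f(\hat R)B]$ differs from its deterministic equivalent by $O(\|f\|_{W^{1,p}}\|B\|)$ for every $p>1$. There is no logarithmic loss and no regularity condition on the population spectrum (Theorem 1).
- We deduce the joint CLT for distances under four moments, for all aspect ratios and all $W^{1,p}$ functions (Theorem 2).
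- We bound the asymptotic covariance from below (Proposition 1).
- We show that tightness can fail without a fourth moment, for $p=1$, and for functions that are Hölder continuous of every order below one (Proposition 2).

The proof adds the observations one at a time while moving the spectral parameter. This is a discrete form of the method of characteristics; see [10], and [11] for a recent application to SCMs. The use of Poisson kernels and Littlewood–Paley theory for spectral statistics comes from [6]. The block-diagonal replication in Appendix D is the meta-model argument of [3].

## II. Statistical Model of the Observations

Let $\mathcal J$ be a finite ordered set. For each $j\in\mathcal J$ we observe the $N_j$ columns of $R_j^{1/2}X^{(j)}$, where $X^{(j)}$ is an $M\times N_j$ random matrix, and we form

$$\hat R_j=\frac1{N_j}R_j^{1/2}X^{(j)}X^{(j)*}R_j^{1/2}.$$

We consider a vector $\hat{\mathbf d}_M$ with a fixed number of entries

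$$\hat d_M(r)=\sum_{l=1}^L\frac1M\mathrm{tr}\big[f_{r,l}(\hat R_{i_r})\,g_{r,l}(\hat R_{j_r})\big],\qquad i_r<j_r. \tag{1}$$

The symbol of this entry is $F_r(x,y)=\sum_l f_{r,l}(x)g_{r,l}(y)$.

The symbol $(f(x)-f(y))^2$ gives the Euclidean, power-Euclidean, log-Euclidean and subspace distances when $f(x)$ is $x$, $x^\alpha$, $\log x$ and $1_{\{x>0\}}$, respectively. The symbol $(x/y+y/x)/2-1$ gives the symmetrized Kullback–Leibler (KL) divergence. As in [1], the logarithm and the inverse are set to zero at the origin.

## III. Asymptotic Behavior of $\hat d_M$

We work under the following assumptions.

**(As1)** The matrices $X^{(j)}$ are independent. The entries of $X^{(j)}$ are i.i.d., with a law that does not depend on $M$ and has zero mean, unit variance and finite fourth moment. Either all $X^{(j)}$ and $R_j$ are real ($\varsigma=1$), or the entries are complex with $\mathbb E (X^{(j)}_{11})^2=0$ ($\varsigma=0$). We write $\kappa_j=\mathbb E|X^{(j)}_{11}|^4-2-\varsigma$.

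**(As2)** The $R_j$ are Hermitian, with eigenvalues in a fixed interval $[\gamma_-,\gamma_+]\subset(0,\infty)$.

**(As3)** The ratios $M/N_j$ stay in a compact subset of $(0,\infty)$.

**(As4)** For some $p\in(1,\infty)$ and some $\theta>\gamma_+\max_j\limsup_M(1+\sqrt{M/N_j})^2$, the real functions in (1) belong to $W^{1,p}[0,\theta]$. That is, they are absolutely continuous on $[0,\theta]$ and $\|f\|_{1,p}=\|f\|_\infty+\|f'\|_p<\infty$.

The event $\mathcal A_j=\{\|\hat R_j\|\le\theta\}$ has probability tending to one. If $M/N_j$ stays away from one, the positive eigenvalues also stay away from zero with probability tending to one [12, Ch. 5]. The functions can then be modified in the gap next to the origin. Hence (As4) covers all the functionals of [1].

For $z\in\mathbb C^+$, let $u_j=u_j(z)$ be the unique solution with $\Im u_j<0$ of

$$\frac1{u_j}=1+\frac1{N_j}\mathrm{tr}\big[R_j(u_jR_j-z)^{-1}\big],$$

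and put $u_j(\bar z)=\overline{u_j(z)}$. Then $\omega_j=z/u_j$ is the function used in [1]. We write

$$\hat Q_j(z)=(\hat R_j-z)^{-1},\qquad Q_j(z)=(R_j-\omega_j)^{-1},\qquad \bar Q_j(z)=\frac{Q_j(z)}{u_j}=\int\frac{\nu_j(d\lambda)}{\lambda-z}.$$

Here $\nu_j$ is a positive matrix-valued measure of mass $I$. Its normalized trace $\mu_j$ is the Marchenko–Pastur law associated with $R_j$ and $M/N_j$, which is supported in $[0,\gamma_+(1+\sqrt{M/N_j})^2]$. We write $\nu_j(f)=\int f\,d\nu_j$.

**Theorem 1.** *Assume (As1)–(As3), and let $p,\theta$ be as in (As4). There is a constant $C$ such that, for all large $M$, all $f\in W^{1,p}[0,\theta]$ and all deterministic $B$,*

$$\mathbb E\Big[\big|\mathrm{tr}\big[(f(\hat R_j)-\nu_j(f))B\big]\big|;\ \mathcal A_j\Big]\le C\,\|f\|_{1,p}\,\|B\|.$$

*Proof.* See Appendices B and C. ∎

Define $\bar{\mathbf d}_M$ by replacing each $f(\hat R_j)$ in (1) with $\nu_j(f)$, and set $\hat{\boldsymbol\zeta}_M=M(\hat{\mathbf d}_M-\bar{\mathbf d}_M)$.

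**Corollary 1.** *For $i\ne j$,*

$$\mathbb E\Big[\big|\mathrm{tr}\big[f(\hat R_i)g(\hat R_j)-\nu_i(f)\nu_j(g)\big]\big|;\ \mathcal A_i\cap\mathcal A_j\Big]\le 2C\,\|f\|_{1,p}\|g\|_{1,p}. \tag{2}$$

*In particular, $\hat{\boldsymbol\zeta}_M$ is tight under (As1)–(As4).*

*Proof.* The matrix inside the trace equals $(f(\hat R_i)-\nu_i(f))g(\hat R_j)+\nu_i(f)(g(\hat R_j)-\nu_j(g))$. Apply Theorem 1 to both terms, conditioning on $\hat R_j$ in the first. ∎

## IV. Asymptotic Fluctuations

We first introduce the quantities attached to one SCM, omitting its index on the right-hand sides. Let $\langle A\rangle=N^{-1}\mathrm{tr}A$, and let $\circ$ denote the entrywise product. Put

$$U=RQ,\qquad V=\frac1uR^{1/2}Q\Big(A+\frac{\omega\langle RQ^2A\rangle}{1-\langle U^2\rangle}I\Big)QR^{1/2}. \tag{3}$$

Primes denote the same objects at $(z',A')$. With $\Gamma_j=\langle UU'\rangle$, define

$$\mathfrak m_j(z;A)=\varsigma\frac{\langle UV\rangle}{1-\langle U^2\rangle}+\kappa_j\langle U\circ V\rangle, \tag{4}$$

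$$\mathfrak c_j(z,z';A,A')=(1+\varsigma)\Big[\frac{\langle VV'\rangle}{1-\Gamma_j}+\frac{\langle VU'\rangle\langle UV'\rangle}{(1-\Gamma_j)^2}\Big]+\kappa_j\langle V\circ V'\rangle. \tag{5}$$

For two SCMs, with arguments $z_i,z_i'$ and $z_j,z_j'$, define

$$\varrho_{ij}=\frac{(1+\varsigma)\,\mathrm{tr}^2[R_iQ_iQ_i'R_jQ_jQ_j']}{N_iN_j\,u_iu_i'u_ju_j'\,(1-\Gamma_i)(1-\Gamma_j)}. \tag{6}$$

Consider the elementary statistic $\mathrm{tr}[\hat Q_i(z_i)\hat Q_j(z_j)-\bar Q_i(z_i)\bar Q_j(z_j)]$, with $i<j$. Set $A_i=\bar Q_j(z_j)$ and $A_j=\bar Q_i(z_i)$. We assign to it the mean

$$\mathfrak m_i(z_i;A_i)+\mathfrak m_j(z_j;A_j). \tag{7}$$

Its covariance with a second, primed, elementary statistic (without complex conjugation) is defined as

$$\sum_{k\in\{i,j\}\cap\{i',j'\}}\mathfrak c_k(z_k,z_k';A_k,A_k')+1_{\{(i,j)=(i',j')\}}\,\varrho_{ij}. \tag{8}$$

For $\kappa_j=0$ these are the kernels of [1].

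Let $\mathcal Q$ be the space of real-valued finite linear combinations of the functions $\lambda\mapsto(\lambda-z)^{-1}$, $z\notin\mathbb R$. By Cauchy's formula it approximates polynomials in $C^1[0,\theta]$, so it is dense in $W^{1,p}[0,\theta]$. For test functions in $\mathcal Q$, (7) and (8) define by multilinearity a vector $\boldsymbol{\mathfrak m}_M$ and a matrix $\boldsymbol\Sigma_M$.

**Theorem 2.** *Assume (As1)–(As4). For all large $M$, the multilinear forms (7) and (8) extend continuously to $W^{1,p}[0,\theta]$, with norms bounded uniformly in $M$. For every real vector $t$,*

$$\mathbb E\exp\big(\mathrm i\,t^T\hat{\boldsymbol\zeta}_M\big)-\exp\big(\mathrm i\,t^T\boldsymbol{\mathfrak m}_M-\tfrac12t^T\boldsymbol\Sigma_Mt\big)\longrightarrow0. \tag{9}$$

*In particular, if $\liminf\lambda_{\min}(\boldsymbol\Sigma_M)>0$, then $\boldsymbol\Sigma_M^{-1/2}(\hat{\boldsymbol\zeta}_M-\boldsymbol{\mathfrak m}_M)$ converges in law to a standard Gaussian vector.*

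*Proof.* See Appendix D. ∎

The extension is explicit. Continue each test function to a compactly supported element of $W^{1,p}(\mathbb R)$, replace it by $\pi^{-1}\int f(x)\Im(\lambda-x-\mathrm i\eta)^{-1}dx$, integrate (7) and (8) accordingly, and let $\eta\downarrow0$.

The next result shows that the covariance can degenerate only if some symbol is nearly a sum of two functions of one variable.

**Proposition 1.** *Assume (As1)–(As4), and let the pairs $(i_r,j_r)$ be distinct. There is $c>0$ such that, for all large $M$,*

$$\lambda_{\min}(\boldsymbol\Sigma_M)\ge c\min_r\int\big[F_r(x,y)-F_r(x',y)-F_r(x,y')+F_r(x',y')\big]^2d\mu_{i_r}^{\otimes2}(x,x')\,d\mu_{j_r}^{\otimes2}(y,y').$$

*Proof.* See Appendix E. ∎

The measure $\mu_j$ has mean at least $\gamma_-$. By (13) below and the bound $\Im\langle R\bar Q\rangle\le1/|u|$, its density on $(0,\theta]$ is $O(1/x)$. Every weak limit of $\mu_j$ therefore has a nonzero, atomless part on $(0,\theta]$. By compactness, $\liminf\lambda_{\min}(\boldsymbol\Sigma_M)>0$ as soon as the bracket above is nonzero for all positive $x\ne x'$ and $y\ne y'$ in the limiting supports. We now apply this to any collection of distinct pairs.

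### A. Euclidean and power-Euclidean distances

For every $\alpha>0$, the function $x^\alpha$ belongs to $W^{1,p}[0,\theta]$ for some $p>1$. The bracket equals $-2(x^\alpha-x'^\alpha)(y^\alpha-y'^\alpha)$. The standardized CLT thus holds under (As1)–(As3) alone, including the case $M=N_j$.

For $\alpha=1$ and the pair $(1,2)$, expanding (3)–(5) at infinity shows that the fourth cumulants add

$$\sum_{j=1}^2\frac{\kappa_j}{N_j}\mathrm{tr}[R_j\circ R_j]\qquad\text{and}\qquad\sum_{j=1}^2\frac{4\kappa_j}{N_j}\mathrm{tr}[\Psi_j\circ\Psi_j]$$

to the mean and the variance, respectively. Here $\Psi_j=R_j^{1/2}\big(R_j-R_{3-j}+N_j^{-1}\mathrm{tr}[R_j]I\big)R_j^{1/2}$.

### B. Log-Euclidean distance and symmetrized KL divergence

Suppose that the ratios $M/N_j$ stay away from one. The respective brackets are

$$-2\log\frac x{x'}\log\frac y{y'}\qquad\text{and}\qquad-\frac12(x-x')(y-y')\Big(\frac1{xx'}+\frac1{yy'}\Big).$$

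The standardized CLT therefore holds in the oversampled, undersampled and mixed regimes.

### C. Subspace distance

Suppose that $\liminf M/N_j>1$. Then $\mu_j(\{0\})=1-N_j/M$ stays away from $0$ and $1$. The bracket equals $-2$ when $x'=y'=0$ and $x,y>0$, so the standardized CLT holds again.

## V. Sharpness of the Assumptions

Theorem 2 implies tightness of $\hat{\boldsymbol\zeta}_M$. Even this fails under weaker assumptions, already for a single term with $g=1$ and $N=M$.

**Proposition 2.** *The sequence $\mathrm{tr}f(\hat R)-M\mu(f)$ is not tight in each of the following situations.*

1. *$R=I$, $f(x)=x$, and the entries have infinite fourth moment.*
2. *$R=I$, the entries are real Gaussian, and $f$ is a suitable element of $W^{1,1}$.*
3. *The entries are real Gaussian, $R$ is a suitable sequence satisfying (As2), and $f$ is a suitable function that is Hölder continuous of every order $s<1$. For every $M$, this function vanishes near the support of $\mu$.*

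Since $W^{s,1}\subset W^{1,p}$ for some $p>1$ when $s>1$, Theorem 2 holds on $W^{s,p}$ exactly when $s>1$, or $s=1$ and $p>1$. In the third situation, no correction that depends only on $f$ near the support can restore tightness.

*Proof.* 1) The statistic is $N^{-1}\sum_{i,k}(|X_{ik}|^2-1)$, a normalized sum of $N^2$ i.i.d. variables of infinite variance. It is not tight, by the converse of the classical CLT.

2) Otherwise, the Banach–Steinhaus theorem for maps into $L^0(\mathbb P)$ would give tightness uniformly over the unit ball of $W^{1,1}$. The limiting variances of the smooth functions in this ball would then be bounded. These variances are proportional to $\sum_k ka_k^2$, where $a_k$ are the cosine coefficients of $f(2+2\cos t)$ [14]. This sum is unbounded along smooth monotone approximations of $1_{\{x>2\}}$.

3) For $N=2^{2^m}$ with $m$ large, let $K=\lfloor\sqrt N/\log^3N\rfloor$ and $R=\mathrm{diag}(r_1,\dots,r_K,1,\dots,1)$. The $r_j\in[3,4]$ form a progression of step $N^{-1/2}\log^2N$. Since $\sum_m1/\log N<\infty$, we may place these progressions so that their $(1/\log N)$-neighborhoods are disjoint. For all other $N$ take $R=I$. Put $z_0(\omega)=\omega^2/(\omega-1)$.

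If $\omega\ge5/2$ is at distance at least $8/\sqrt N$ from all $r_j$, then

$$\langle R^2(R-\omega)^{-2}\rangle\le\tfrac49+\tfrac14+o(1)<1,\qquad \omega\big(1-\langle R(R-\omega)^{-1}\rangle\big)=z_0(\omega)+O(N^{-1/2}).$$

By [13], the first inequality implies that the second quantity lies outside the support of $\mu$. So, for a large constant $A$, every support point beyond $4.3$ is within $A/\sqrt N$ of some $z_0(r_j)$.

Next take $\omega=r_j\pm A/\sqrt N$ and $\lambda=z_0(\omega)$. Let $X'$ consist of the first $K$ rows of $X$, and $X''$ of the others. With probability tending to one, $H=(\lambda-X''^TX''/N)^{-1}$ is positive and bounded. Theorem 1 and interlacing give $\langle H\rangle=1/\omega+O_P(K/N)$.

By the Schur complement formula, the number of eigenvalues of $\hat R$ above $\lambda$ equals the number of negative eigenvalues of

$$\mathrm{diag}(1/r_i)-X'HX'^T/N=\Delta-E,\qquad\Delta=\mathrm{diag}(1/r_i-\langle H\rangle).$$

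Given $X''$, the entries of $E$ have second moments $O(1/N)$. So the conditional mean of $\||\Delta|^{-1/2}E|\Delta|^{-1/2}\|_F^2$ is at most $CN^{-1}(\sum_i|\Delta_{ii}|^{-1})^2\le CA^{-2}+o_P(1)$. For large $A$, the matrices $\Delta-E$ and $\Delta$ thus have the same inertia with probability at least $3/4$. Using both signs, we find an eigenvalue within $A/\sqrt N$ of $z_0(r_j)$ with probability at least $1/2$.

The same argument applies if $r_j$ alone is replaced by $r_j'=r_j+8A/\sqrt N$. The likelihood ratio of this change has a bounded second moment. By Cauchy–Schwarz, the original model therefore has an eigenvalue within $A/\sqrt N$ of $z_0(r_j')$ with probability at least some $c>0$. With probability at least $c/2$, this happens for at least $cK/2$ indices.

Let $f$ be the sum, over all $m$ and $j$, of tents centered at $z_0(r_j')$ with half-width $2A/\sqrt N$ and height $N^{-1/2}\log^4N$. These tents avoid the supports, because $z_0(r_j')-z_0(r_j)\ge6A/\sqrt N$. The $m$th group has $C^s$ norm $O(N^{(s-1)/2}\log^4N)$, which is summable for $s<1$. Along the subsequence, $\mathrm{tr}f(\hat R)\ge c'\log N$ with probability at least $c/2$. ∎

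## VI. Conclusion

The joint CLT for distances between SCMs holds under a finite fourth moment, at every aspect ratio, and for all functions in $W^{1,p}$ with $p>1$. The moment condition is necessary. The Sobolev range cannot be enlarged when all covariances satisfying (As2) are allowed, although special covariances may admit rougher functions. Functions that are unbounded at the origin, such as the logarithm, are not covered when $M/N_j\to1$.

## Appendix A. Some Useful Lemmas

The symbols $\lesssim$ and $\asymp$ hide constants independent of $M$ and of the spectral parameter. A Herglotz function is a holomorphic function with nonnegative imaginary part. We use the following classical facts [15].

**(H1)** If $g$ is Herglotz on $|s|<2r$, then $\Im g(s)\asymp\Im g(0)$ and $|g(s)|\asymp|g(0)|$ for $|s|\le r$.

**(H2)** If $g$ is holomorphic near $|s|\le r$ and $m\ge1$, then $g^{(m)}(0)$ is the average over $|s|=r$ of $\Im g$ against a fixed kernel of size $O(r^{-m})$.

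**(H3)** Let $g$ be Herglotz on $\mathbb C^+$ and $z=x+\mathrm i\eta$. Then $\eta\Im g(z)$ is nondecreasing in $\eta$, and $\eta|g'(z)|\le\Im g(z)$. If $z'=x'+\mathrm i\eta'$ with $\eta'\ge\eta$ and $|x-x'|\le\eta'$, then
$$\Im g(z')+|g(z')-g(z)|\lesssim(\eta'/\eta)\Im g(z).$$
Moreover, the average of $\Im g(z)$ over these $x$ is $\lesssim\Im g(z')$.

**(H4)** For such $g$ and a bounded interval $I$, the set of $x\in I$ with $\sup_{0<\eta\le2}|g(x+\mathrm i\eta)|>t|g(\mathrm i)|$ has measure at most $C_I/t$.

**Lemma 1.** *Let $X$ be a column as in (As1), and let $K$ be deterministic, and symmetric if $\varsigma=1$. Split $\xi(K)=X^*KX-\mathrm{tr}K$ into its diagonal and off-diagonal parts $\xi^d,\xi^o$. Then*

$$\mathbb E\,\xi(K)\xi(K')=(1+\varsigma)\mathrm{tr}[KK']+\kappa\,\mathrm{tr}[K\circ K'],\qquad\mathbb E|\xi^d|^2\lesssim\sum_i|K_{ii}|^2,\qquad\mathbb E|\xi^o|^4\lesssim\|K\|_F^4.$$

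*The variables $|\xi(K)|^2/\|K\|_F^2$ are uniformly integrable. If $\|K\|\le1/64$, then*

$$\mathbb P\big(|\xi(K)|>\tfrac14,\ \max_i|K_{ii}||X_i|^2\le\tfrac1{64}\big)\lesssim\|K\|_F^4. \tag{10}$$

*Proof.* The first two statements follow by expansion, and the third by applying Burkholder's inequality twice. Truncating and recentering $|X_i|^2-1$ at a fixed level splits $\xi^d/\|K\|_F$ into a part bounded in $L^4$ and a part that is small in $L^2$. This proves uniform integrability.

For (10), apply Markov's inequality to $\xi^o$. To $\pm\Re\xi^d$ and $\pm\Im\xi^d$ apply the Fuk–Nagaev inequality [17] for independent centered variables,
$$\mathbb P\Big(\sum Y_i\ge a,\ \max Y_i\le b\Big)\le\Big(\frac{e\sum\mathbb EY_i^2}{ab}\Big)^{a/b},$$
with $a=1/16$ and $b=1/32$. ∎

**Lemma 2.** *Let $\varphi$ be positive and harmonic on $\mathbb C^+$. For $\lambda>0$ put*

$$\ell_\lambda(x)=\int_0^1 1\{\lambda<\eta\varphi(x+\mathrm i\eta)\le2\lambda\}\frac{d\eta}\eta.$$

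*For every bounded interval $I$ and every $q<\infty$, the norm $\|\ell_\lambda\|_{L^q(I)}$ is bounded independently of $\varphi$ and $\lambda$.*

*Proof.* By (H3), the admissible $\eta$ form an interval. If $\ell_\lambda(x)>\log t$, this interval contains two points $b_x$ and $b_x/t$. By Vitali's lemma, there are disjoint intervals $(x_j-b_j,x_j+b_j)$, with $b_j=b_{x_j}$, such that every such $x$ satisfies $|x-x_j|\le3b_j$ and $b_x\le2b_j$ for some $j$. Then

$$\sup_{\eta\le2b_j}\varphi(x+\mathrm i\eta)>\frac{\lambda t}{2b_j}\ge\frac t4\varphi(x_j+\mathrm ib_j).$$

By (H4), rescaled, these $x$ have measure $O(b_j/t)$. Summing over $j$ gives $|\{x\in I:\ell_\lambda>\log t\}|\lesssim1/t$. ∎

## Appendix B. Resolvent Estimates

We drop the index $j$ and rescale so that $\|R\|\le1/2$. The columns of $X$ are $X_1,\dots,X_N$, and $\mathbb E_k$ is the expectation given the first $k$ of them.

### A. Deterministic quantities

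For a matrix $Z$ with $\Im Z>0$, put $G=(XX^*/N-Z)^{-1}$, and let $\delta\in\mathbb C^+$ solve

$$\delta=\langle\bar G\rangle,\qquad\bar G=(u-Z)^{-1},\qquad u=1/(1+\delta).$$

The second iterate of this fixed-point map sends $\mathbb C^+$ into a compact subset. Hence the solution exists, is unique, and is holomorphic in $Z$. For $Z=zR^{-1}$ we recover $u(z)$, together with $G=R^{1/2}\hat QR^{1/2}$ and $\bar G=R^{1/2}\bar QR^{1/2}$.

Fix $z=x+\mathrm i\eta\in\mathbb C^+$ and a Hermitian $B$ with $\|B\|\le1$, real if $\varsigma=1$. We take $Z=zR^{-1}+sB$ with $|s|<2\eta$, and write $\partial$ for the derivative at $s=0$. Put $\Gamma=u^2\langle\bar G^2\rangle$ and $\tau_k=1-k/N$. The following quantities always refer to $s=0$:

$$\begin{gathered}
\rho=\Im\delta,\qquad h=-\Im u=|u|^2\rho,\qquad\sigma=|u|\rho\le1,\qquad\Lambda=|1-\Gamma|^{-1},\\
v_k=\eta+\tau_kh,\qquad n_k=Nv_k/h,\qquad n_*=n_N,\qquad n_e=n_0/\Lambda,\qquad b=n_*/n_e,\\
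\mathcal N=N\eta\rho=\sigma^2n_*,\qquad\hat{\mathcal N}=\eta\,\Im\mathrm{tr}G,\qquad m(z)=\mathrm{tr}[(G-\bar G)B].
\end{gathered}\tag{11}$$

Thus $n_k=n_*+N-k$. One can think of $\mathcal N$ as the number of eigenvalues seen at resolution $\eta$, and of $\Lambda$ as measuring proximity to a spectral edge.

Since $\Im\bar G\ge(\eta+h)\bar G\bar G^*$,

$$|\Gamma|\le|u|^2\langle\bar G\bar G^*\rangle\le\frac h{\eta+h}=\frac N{n_0}. \tag{12}$$

It follows that

$$\tfrac12\le\Lambda\le1+h/\eta,\qquad b\le1,\qquad\min(1,|z|)\lesssim|u|\lesssim1. \tag{13}$$

Indeed, $|1-u|=|u\delta|\le\sqrt{M/N}$. Also $u=1-\langle R(R-z/u)^{-1}\rangle$ is close to one when $|z/u|$ is large.

Differentiating the fixed-point equation gives

$$\partial u=-\frac{u^2\langle\bar GB\bar G\rangle}{1-\Gamma},\qquad|\partial u|\le\Lambda,\qquad\eta|\partial u|\le hb. \tag{14}$$

Fix $\epsilon\in(0,1/4)$, and set

$$w=\sup_{\eta'\ge\eta}\big(2\Lambda(x+\mathrm i\eta')\big)^\epsilon\ge1,\qquad d_k=\frac{(n_k/n_*)^\epsilon}{\sigma n_k}.$$

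When $\mathcal N\ge1$, we have

$$\frac1{\sigma n_k}\le d_k\le\frac\sigma{\mathcal N},\qquad\sum_kd_k^2\lesssim\mathcal N^{-1},\qquad\sum_kd_kn_k^{-1/2}\lesssim\mathcal N^{-1/2}. \tag{15}$$

### B. Adding the observations one at a time

Let

$$G_k=\Big(\frac1N\sum_{j\le k}X_jX_j^*+\tau_ku-Z\Big)^{-1},\qquad K_k=\frac uNG_k,\qquad D_k=\mathrm{tr}K_k-u\delta,\qquad q_k=\mathrm{tr}K_k^2,$$

so that $G_0=\bar G$ and $G_N=G$. A tilde denotes the same quantity with the term $j=k$ omitted. In particular, $\tilde K_k=K_{k-1}(1-K_{k-1})^{-1}$. Put

$$\pi_k=N-k\Gamma,\qquad\bar q_k=\Gamma/\pi_k,\qquad r_k=q_k-\bar q_k.$$

Then $D_0=r_0=0$. Let $T$ be the first $k\le N$ for which

$$\sup_{|s|\le\eta/2}\big(|D_k|/\sigma+n_k|r_k|\big)>c_0/w,$$

and let $T=\infty$ if there is none. The event $\{k\le T\}$ is determined by the first $k-1$ columns.

**Lemma 3.** *There are constants $c_0\le1/8$ and $C_0\geq 2$ such that the following holds when $\mathcal N\ge C_0$. There is a random variable $\Xi\ge1$ with $\mathbb E\Xi^2\lesssim1$ such that, for $k\le\min(T,N)$ and $|s|\le\eta/2$,*

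$$|D_k|\le\Xi wd_k,\qquad|r_k|\le\Xi w^2d_k/(\sigma n_k). \tag{16}$$

*Moreover $\mathbb P(T<\infty)\lesssim w^6/\mathcal N^2$. For deterministic $A$ with $\|A\|\le1$ and $|s|\le\eta/2$,*

$$\mathbb E\big[|\mathrm{tr}[(K_k-K_0)A]|^2;\ k\le T\big]\lesssim w^2d_k^2. \tag{17}$$

*Proof. Step 1: a priori bounds.* Work on $\{k\le T\}$ and write $n=n_k$. Let $|s|\le\eta$, and put $K(\zeta)=(\tilde K_k^{-1}-\zeta A)^{-1}$ for $|\zeta|\le c\sigma n$, with $c$ small. We claim that $K_{k-1}$, $\tilde K_k$ and $K(\zeta)$ satisfy

$$\|K\|\lesssim\frac1{\sigma n},\qquad\|K\|_F^2\lesssim\frac1n,\qquad|u+\mathrm{tr}K|\asymp1. \tag{18}$$

Each is $u/N$ times a matrix $H$ with $\Im(-H^{-1})\gtrsim v_k$, so $\|H\|\lesssim1/v_k$ and $HH^*\lesssim\Im H/v_k$. At $s=\zeta=0$ we have $|D_{k-1}|\le\sigma/8$, which gives (18) for $K_{k-1}$. Hence $\tilde D_k=D_{k-1}+O(1/n)$, and $|\tilde D_k|\le\sigma/4$ for large $C_0$. Thus $\Im\langle H\rangle\asymp\rho$ and $|1+\langle H\rangle|\asymp1/|u|$. By (H1), these relations extend to the other values of $s$, and then of $\zeta$.

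*Step 2: recursions.* Consider

$$\ell(\zeta)=\log\frac{u+X_k^*K(\zeta)X_k}{u+\mathrm{tr}K(\zeta)}.$$

After division by $u$, the numerator and denominator both have argument in $[0,\pi)$. So $\ell$ is holomorphic and $|\Im\ell|<\pi$. For the principal logarithm we have $|\Im\log(1+t)|\lesssim|t|$ and $|\Im(\log(1+t)-t)|\lesssim|t|^2$. Lemma 1 therefore gives $|\mathbb E_{k-1}\Im\ell|+\mathbb E_{k-1}|\Im\ell|^2\lesssim1/n$. By (H2), for $a=1,2$,

$$|\mathbb E_{k-1}\ell^{(a)}(0)|\lesssim n^{-1}(\sigma n)^{-a},\qquad\mathbb E_{k-1}|\ell^{(a)}(0)|^2\lesssim n^{-1}(\sigma n)^{-2a}. \tag{19}$$

The variables $Y_k^{(a)}=(\mathbb E_{k-1}-1)\ell^{(a)}(0)\,1_{\{k\le T\}}$ are martingale differences, holomorphic in $s$.

Take logarithmic derivatives at $\zeta=0$ in

$$\det(K_k^{-1}-\zeta A)=\det(\tilde K_k^{-1}-\zeta A)\,\frac{u+\mathrm{tr}K(\zeta)}u\,e^{\ell(\zeta)},$$

noting that $u+\mathrm{tr}\tilde K_k=1+\tilde D_k$. Expanding $\tilde K_k$ in powers of $K_{k-1}$, we obtain for $|s|\le\eta/2$

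$$\mathrm{tr}[(K_k-K_{k-1})A]=\frac{D_{k-1}}{1+D_{k-1}}\mathrm{tr}[K_{k-1}^2A]+O\Big(\frac1{\sigma n^2}\Big)+Y_k^{(1)}. \tag{20}$$

The second derivative, with $A=I$, gives

$$q_k=q_{k-1}+q_{k-1}^2+O\Big(\frac{|D_{k-1}|}{\sigma n^2}+\frac1{\sigma^2n^3}\Big)+Y_k^{(2)}.$$

Put $p_k=n_k+n_e$. From $\pi_k=N-k+k(1-\Gamma)$, (12) and (H1), we get $|\pi_k|\asymp Np_k/n_0$ and $|\bar q_k|\lesssim1/p_k$ for $|s|\le\eta$. Also $\pi_k(1+\bar q_k)=\pi_{k-1}$ and $\bar q_k-\bar q_{k-1}=\bar q_k\bar q_{k-1}$. Using the definition of $T$, the recursions with $A=I$ become

$$\begin{aligned}
\pi_kD_k&=\sum_{j\le k}\pi_j\Big[O\Big(\frac{c_0|D_{j-1}|}{wn_j}+\frac1{\sigma n_j^2}\Big)+Y_j^{(1)}\Big],\\
\pi_k^2r_k&=\sum_{j\le k}\pi_j^2\Big[O\Big(\frac{c_0|r_{j-1}|}{wn_j}+\frac{|D_{j-1}|}{\sigma n_j^2}+\frac1{\sigma^2n_j^3}\Big)+Y_j^{(2)}\Big].
\end{aligned}\tag{21}$$

*Step 3: summation.* For $a=1,2$, the sequence $\beta_k=n_0^\epsilon+n_e^an_k^{\epsilon-a}$ increases with $k$. Since $n_0^\epsilon\le wn_e^\epsilon$,

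$$p_k^an_k^{\epsilon-a}+\sum_{j\le k}p_j^an_j^{\epsilon-a-1}\lesssim\beta_k\lesssim w\,p_k^an_k^{\epsilon-a}. \tag{22}$$

Abel summation and Doob's inequality give, for $|s|=\eta$,

$$\mathbb E\max_k\beta_k^{-2}\Big|\sum_{j\le k}\Big(\frac{n_0\pi_j}N\Big)^aY_j^{(a)}\Big|^2\lesssim\sum_j\frac{p_j^{2a}}{\beta_j^2\,n_j(\sigma n_j)^{2a}}\lesssim\sigma^{-2a}n_*^{-2\epsilon}.$$

Cauchy's formula makes this bound uniform over $|s|\le\eta/2$. Hence the martingale sums in (21), divided by $\pi_k^a$, are at most $\Xi_0wd_k(\sigma n_k)^{1-a}$, with $\mathbb E\Xi_0^2\lesssim1$.

Let $\Xi_1$ and $\Xi_2$ be the suprema of $|D_k|/(wd_k)$ and $\sigma n_k|r_k|/(w^2d_k)$ over $k\le\min(T,N)$ and $|s|\le\eta/2$. By (21) and (22),

$$\Xi_1\le C(c_0\Xi_1+1+\Xi_0),\qquad\Xi_2\le C(c_0\Xi_2+\Xi_1+1+\Xi_0),$$

where $C$ does not depend on $c_0$. For small $c_0$ this proves (16).

If $T<\infty$, then (15) and (16) at $k=T$ force $\Xi\gtrsim\mathcal N/w^3$. This gives the probability bound. Summing (20), and using (16) and (19), gives (17). ∎

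On $\{T=\infty\}$ we have $\hat{\mathcal N}\le2\mathcal N$. Both quantities increase with $\eta$ to $\mathrm{tr}R$. Let $t\ge2\max(\mathcal N,C_0)$. If $t<\mathrm{tr}R$, apply Lemma 3 at the height where $\mathcal N=t/2$; otherwise $\hat{\mathcal N}\le t$. In both cases,

$$\mathbb P(\hat{\mathcal N}>t)\lesssim w^6/t^2. \tag{23}$$

We always have $\eta|\Im m|\le\hat{\mathcal N}+\mathcal N$. Combining this with (23), and with (17) at $k=N$, gives

$$\mathbb E\big[\eta|\Im m|;T<\infty\big]\lesssim\frac{w^6}{\mathcal N}\ \ \text{if }\mathcal N\ge C_0,\qquad\mathbb E\,\eta|\Im m(z)|\lesssim w^6\ \ \text{for all }z\in\mathbb C^+. \tag{24}$$

### C. Removing the martingale part

The bound (24) cannot be summed over scales for a function with only one derivative. We now show that it improves once a martingale is subtracted.

Assume $\mathcal N\ge C_0$. Put $\phi(t)=\log(1+t)-t$ and

$$\xi_k=X_k^*\tilde K_kX_k-\mathrm{tr}\tilde K_k,\qquad\psi_k=1+\frac1NX_k^*\tilde G_kX_k,\qquad E_k=\phi(\tilde D_k+\xi_k)-\mathrm{tr}\,\phi(\tilde K_k).$$

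We have $1+\tilde D_k+\xi_k=u\psi_k\notin(-\infty,0]$, and $\det(G_{k-1}G_k^{-1})=\psi_k/\det(1+\tilde K_k)$. Therefore $\mathcal L=\sum_k(\xi_k+E_k)$ satisfies $e^{\mathcal L}=\det(\bar GG^{-1})\,u^Ne^{N(1-u)}$. When we differentiate, the terms containing $du/ds$ cancel, and

$$\frac{d\mathcal L}{ds}=-\mathrm{tr}[(G-\bar G)B]. \tag{25}$$

Define

$$\mathcal M(z)=\sum_k1_{\{k\le T\}}\partial\xi_k,\qquad e(z)=\mathbb E\big[\eta\,|\Im(m+\mathcal M)|;\mathcal A\big].$$

We also need

$$\mathsf L=\log(1+h/\eta)=\log(\Lambda/b),\qquad\chi=\eta\,\partial_\eta\log(\eta/h)=1+\eta\,\Re u'(z)/h.$$

By (H3), $\eta|u'|\le h$. Hence $\chi\ge0$ and $|1+\eta u'/h|^2\le2\chi$. Finally, with $S_k=\Im\psi_k/|\psi_k|$ at $s=0$, put

$$\mathcal R(z)=\sum_{k,i}\mathbb E\Big[S_k;\ k\le T,\ |(\tilde K_k)_{ii}||X_{ik}|^2>\tfrac1{64},\ |X_{ik}|^2\le N\theta/\gamma_-\Big].$$

**Lemma 4.** *If $\mathcal N\ge C_0$, then*

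$$e(z)\lesssim w^6\big(\mathcal N^{-1/2}+b^{1/4}\big). \tag{26}$$

*If in addition $b\ge c_1:=\gamma_-/2$, then*

$$e(z)\lesssim w^6\mathcal N^{-1/2}+\mathsf L\,(\sqrt\chi+\sqrt\sigma)+\mathcal R(z). \tag{27}$$

*Proof. Step 1: a direct bound.* Work on $\{k\le T\}$. We have $\partial\tilde G_k=\tilde G_kB_k\tilde G_k$, with $B_k=B-\tau_k\partial u$. By (14),
$$\eta\|B_k\|\le v_kb_k\quad\text{and}\quad\eta|\partial u/u|\le\sigma b_k,\qquad\text{where } b_k=n_*/n_k+b.$$
Put $J_k=v_k\langle(\Im\tilde G_k)^2\rangle/\rho\lesssim1$. Hölder's inequality for Schatten norms gives $\|\tilde G_kB_k\tilde G_k\|_F\le\|B_k\|\,\|\Im\tilde G_k\|_F/v_k$. Hence

$$\eta\|\partial\tilde K_k\|_F\lesssim b_kn_k^{-1/2}(\sigma+\sqrt{J_k}). \tag{28}$$

In particular, $\mathbb E|\eta\mathcal M|^2\lesssim1+b^2\mathsf L\lesssim w$. By (24) and Cauchy–Schwarz, the event $\{T<\infty\}$ contributes $O(w^6/\mathcal N)$ to $e(z)$. By (25), it remains to estimate $\eta\sum_k1_{\{k\le T\}}\partial E_k$.

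Let $D_k^*=\sup_{|s|\le\eta/2}|\tilde D_k|\lesssim\Xi wd_k$, so that $\eta|\partial\tilde D_k|\lesssim D_k^*$. If $|\xi_k|\le1/4$, we use $|\phi'(t)|\le2|t|$. The same bound holds whenever $|1+t|\ge1/2$. In the remaining case $|t|\le3/2$, and we use

$$\eta|\partial\phi(\tilde D_k+\xi_k)|\lesssim\eta|\partial\log(u\psi_k)|\le b_k(\sigma+S_k).$$

The conditional probability of $\{|\xi_k|>1/4\}$ is $O(1/n_k)$. Also $|\partial\,\mathrm{tr}\,\phi(\tilde K_k)|\lesssim\|\tilde K_k\|_F\|\partial\tilde K_k\|_F$. With Lemma 1 and (28), this yields

$$\begin{aligned}
\mathbb E\big[\eta|\partial E_k|;k\le T,\mathcal A\big]\lesssim{}&w^2d_k^2+wd_kn_k^{-1/2}+\frac{b_k}{n_k}\mathbb E\big[\sigma+\sqrt{J_k};k\le T\big]\\
&+b_k\,\mathbb E\big[S_k;\ k\le T,\ |\xi_k|>\tfrac14,\ \mathcal A\big].
\end{aligned}\tag{29}$$

By (15), the first two terms sum to $O(w^2\mathcal N^{-1/2})$.

*Step 2: proof of (26).* Let $n_\dagger=\sqrt{n_*n_e}$. The last two terms of (29) are $O(b_k/n_k)$. Their sum over $n_k>n_\dagger$ is $\lesssim\sqrt b+b\mathsf L\lesssim w\sqrt b$.

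For $n_k\le n_\dagger$ we use (H2). It suffices to bound the $L^1$ norm of $\Im\sum1_{\{k\le T\}}E_k$ at each point of $|s|=\eta/2$. Put $t_k=\tilde D_k+\xi_k^d$. Since $|\Im(\phi(t)+t^2/2)|\lesssim|t|^2\min(1,|t|)$,

$$\big|\Im\big(E_k+\tfrac12(\xi_k^o)^2\big)\big|\lesssim|\xi_k^o|^3+|t_k||\xi_k^o|+|t_k|^2+|\tilde q_k|+n_k^{-3/2}.$$

Average (17) over diagonal sign matrices $A$. Since $\|K_0\|_F^2\lesssim1/n_0$, this gives

$$\mathbb E\Big[\sum_i|(\tilde K_k)_{ii}|^2+|t_k|^2;\ k\le T\Big]\lesssim n_0^{-1}+w^2d_k^2.$$

By (16), $|\tilde q_k|\lesssim n_e^{-1}+\Xi w^2d_k^2+n_k^{-3/2}$. Further,
$$\mathbb E_{k-1}(\xi_k^o)^2=(1+\varsigma)\Big(\tilde q_k-\sum_i(\tilde K_k)_{ii}^2\Big),$$
and the martingale formed by the centered $(\xi_k^o)^2$ has variance $O(\sum n_k^{-2})=O(1/n_*)$.

Summing over $n_k\le n_\dagger$ gives the bound $w^2\mathcal N^{-1/2}+n_\dagger/n_e+(n_\dagger/n_0)^{1/2}$. Since $n_\dagger/n_e=\sqrt b$ and $n_e\le2n_0$, (26) follows.

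*Step 3: proof of (27).* Write $H=\tilde G_k$ at $s=0$, and put $Y=\eta R^{-1}+\tau_kh\ge v_k$. Then $HYH^*=H^*YH=\Im H$, so

$$2\rho J_k\le2\langle\Im H\,Y\,\Im H\rangle=\Im\langle H\rangle-\eta\,\Re\,\partial_z\langle H\rangle-\tau_k\Re\big[(h+\eta u')\langle H^2\rangle\big].$$

We have $v_k|\langle H^2\rangle|\lesssim\rho$ and $v_k|\Im\langle H^2\rangle|\lesssim\rho\sqrt{J_k}$. The last term is therefore $O(\rho(\chi+\sqrt{\chi J_k}))$.

For the first two terms, apply Lemma 3 with $B$ replaced by $R^{-1}/\|R^{-1}\|$, so that $s$ shifts $z$. Outside an event of probability $O(w^6/\mathcal N^2)$, Cauchy's estimate lets us replace $\langle H\rangle$ by $\delta$. The error is $O(\rho\,\Xi'w/\mathcal N)$, with $\mathbb E\Xi'^2\lesssim1$. Since $\delta'=-u'/u^2$ and $|\bar u/u-1|=2\sigma$, we have $\rho-\eta\Re\delta'\le\rho(\chi+2\sigma)$.

Absorbing $\sqrt{\chi J_k}$, we conclude that

$$\mathbb E[J_k;k\le T]\lesssim\chi+\sigma+w^6/\mathcal N.$$

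Now sum (29), using $\sum_k1/n_k\lesssim\mathsf L\lesssim w$. On $\mathcal A$, every entry satisfies $|X_{ik}|^2\le N\theta/\gamma_-$. By (10), the last terms of (29) therefore sum to $O(\mathcal R(z)+1/n_*)$. ∎

### D. The contribution of large entries

Let $I=[-2,\theta+2]$ and

$$\Lambda_*(x)=2+|x|^{-1}+\sup_{\eta>0}\Lambda(x+\mathrm i\eta).$$

The function $\mathrm i/(1-\Gamma(z))$ is Herglotz. By (13) and (H4),

$$\int_I\Lambda_*^{1/2}dx\lesssim1. \tag{30}$$

Let $\mathcal G$ be the set of $z$ with $x\in I$, $\eta\le1$, $\mathcal N\ge C_0$ and $b\ge c_1$. On $\mathcal G$ we have $h\lesssim\Lambda_*\eta$ and $|u|\gtrsim1/\Lambda_*$. Hence

$$\mathsf L\lesssim\log\Lambda_*,\qquad\sigma\lesssim\Lambda_*^2\eta,\qquad\rho\lesssim\Lambda_*^3\eta,\qquad N\eta\gtrsim1/\Lambda_*. \tag{31}$$

**Lemma 5.** *For every $q<\infty$, the function $x\mapsto\int_0^11_{\mathcal G}\,\mathcal R\,d\eta/\eta$ has bounded norm in $L^q(I)$.*

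*Proof.* Condition the $(k,i)$ summand of $\mathcal R$ on $X_{ik}=\alpha$, and call the resulting sum $|\alpha|^4r(z,\alpha)$. Then $\mathcal R(z)=\mathbb E[|X_{11}|^4r(z,X_{11})]$. It suffices to prove the claim for $r$, uniformly in $t=|\alpha|^2/N\lesssim1$.

Put $\lambda=t/\eta$, and let $H(\cdot)=\tilde G_k(\cdot)$, a matrix Herglotz function of $z$. A summand vanishes unless $t|H_{ii}(z)|\gtrsim1$, which forces $\lambda\gtrsim1$. Counting the admissible indices $i$ by (18), and using only $S_k\le1$, gives

$$r(z,\alpha)\lesssim\sum_k1/n_k\lesssim\log\Lambda_*. \tag{32}$$

The range $\lambda\le C\Lambda_*^{100}$ thus contributes $O(\log^2\Lambda_*)$, which is acceptable by (30).

Now fix $\eta$, and consider the $x$ with $z\in\mathcal G$ and $\lambda>C\Lambda_*^{100}$, where $C$ is large. We show that the integral of $r$ over these $x$ is $O(\lambda^{-1/20})$. By (32), the corresponding $L^q$ norm is then $O(\lambda^{-1/(20q)}\log\lambda)$, and Minkowski's inequality finishes the proof.

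Cover $I$ by disjoint intervals $J$ of length $\eta'=\eta\sqrt\lambda\lesssim1$. Let $z_J$ be the point at height $\eta'$ above the center of $J$. Let $y=X_k/\sqrt N$, and let $y'$ be $y$ with its $i$th entry set to zero. For $x\in J$ we discard three cases, using (31).

(a) $t\,\Im H_{ii}(z)>\lambda^{-3/4}$. On $\{k\le T\}$, this holds for at most $2\lambda^{3/4}tN\rho\lesssim Nt^2\lambda^{-1/5}$ indices $i$. Their contribution to $r$ is $O(\lambda^{-1/5})$.

(b) $y'^*\Im H(z)y'>\lambda^{-3/4}$. This has conditional probability $\lesssim\lambda^{3/4}\rho\lesssim\lambda^{-1/5}$.

(c) Case (a) fails, but $t|(H(z_J)y')_i|^2>\lambda^{-1/2}$. By (H3), the conditional mean of the left side is at most
$$\frac{t\,\Im H_{ii}(z_J)}{N\eta'}\lesssim\frac{t\,\Im H_{ii}(z)}{N\eta}\lesssim\lambda^{-0.74}.$$
So this case also has conditional probability $O(\lambda^{-1/5})$.

By the counting in (32), cases (b) and (c) contribute $O(\lambda^{-1/5}\log\lambda)$ to $r$.

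For the remaining terms, $\Im\psi_k(z)\le4\lambda^{-3/4}$. By (H3), $t|H_{ii}(z_J)-H_{ii}(z)|\lesssim\lambda^{-1/4}$. Therefore

$$t|H_{ii}(z_J)|\gtrsim1,\qquad\|H(z_J)\|_F^2\le\frac{\Im\mathrm{tr}H(z_J)}{\eta'}\lesssim\frac{N\rho}\eta\lesssim N\lambda^{0.03}. \tag{33}$$

Since (c) fails, $\Im\psi_k(z_J)\ge\eta'|(H(z_J)y)_i|^2\gtrsim\eta'/t=\lambda^{-1/2}$.

Now $S_k^2=\Im\psi_k\cdot\Im(-1/\psi_k)$. By (H3), the average of $\Im(-1/\psi_k(x+\mathrm i\eta))$ over $J$ is $\lesssim1/\Im\psi_k(z_J)\lesssim\lambda^{1/2}$. The integral of $S_k$ over the remaining $x\in J$ is thus $O(\lambda^{-1/8}|J|)$.

Condition (33) depends only on the first $k-1$ columns, and it holds for $O(Nt^2\lambda^{0.03})$ indices $i$. Summing over $i$, $k$ and $J$, and dividing by $|\alpha|^4=N^2t^2$, gives $O(\lambda^{-0.095})$. ∎

## Appendix C. Proof of Theorem 1

We may assume $p\le2$. Put $q=p/(p-1)$ and $\epsilon=1/(48q)$. By (30), $\Lambda_*^{6\epsilon}$ is bounded in $L^{4q}(I)$, and we have $w\lesssim\Lambda_*^\epsilon$.

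By linearity and (As2), it suffices to treat the weight $R^{1/2}BR^{1/2}$, with $B$ as in Appendix B. Then $m$ is the Stieltjes transform of a real signed measure $\Delta$, and we must bound $\int f\,d\Delta$. Extend $f$ to $\mathbb R$, with support in $[-1,\theta+1]$ and comparable norm, and normalize so that $\|f\|_{1,p}=1$.

Let $f_\eta$ be the Poisson extension of $f$, and let dots denote derivatives in $\eta$. Put $g(x,\eta)=\eta\ddot f_\eta(x)$. Taylor's formula and the semigroup property give

$$\pi\int f\,d\Delta=\int(f_1-2\dot f_1)(x)\,\Im m(x+\mathrm i)\,dx+4\int_0^1\!\!\int g(x,\eta)\,\eta\,\Im m(x+\mathrm i\eta)\,dx\,\frac{d\eta}\eta. \tag{34}$$

By (24), the first term is bounded in $L^1(\mathbb P)$. So is the part $x\notin I$ of the second, because there $|g|\lesssim\eta/(1+x^2)$ and $w\lesssim\eta^{-\epsilon}$.

Note that $g=-\eta\,\partial_x(f')_\eta$. The maximal theorem, the Littlewood–Paley theorem [16, Ch. IV] and Young's inequality give

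$$\Big\|\sup_\eta|g|\Big\|_p+\Big\|\Big(\int g^2\frac{d\eta}\eta\Big)^{1/2}\Big\|_p\lesssim1,\qquad\|g(\cdot,\eta)\|_2\lesssim\eta^{1/2-1/p}. \tag{35}$$

Call a deterministic function $a\ge0$ on $I\times(0,1]$ *summable* if its $L^1(d\eta/\eta)$ norm, or its $L^2(d\eta/\eta)$ norm, is bounded in $L^q(I)$. For such a function, (35) gives $\iint|g|\,a\,dx\,d\eta/\eta\lesssim1$. We split $I\times(0,1]$ into three regions.

*Region 1: $\mathcal N<C_0$.* For each $x$ this is an interval of heights $(0,\eta_0(x))$, possibly empty. Here we use $\eta|\Im m|\le\mathcal N+\hat{\mathcal N}$. Let $\ell_\lambda$ and $\hat\ell_\lambda$ be the functions of Lemma 2 for $\mathcal N/\eta$ and $\hat{\mathcal N}/\eta$. Then

$$\int_0^{\eta_0}\mathcal N\,\frac{d\eta}\eta\le\sum_{j\in\mathbb Z:\,2^j\le C_0}2^{j+1}\ell_{2^j}(x).$$

Monotonicity of $\hat{\mathcal N}$, Hölder's inequality and (23) at height $\eta_0$ give

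$$\int_0^{\eta_0}\mathbb E\hat{\mathcal N}\,\frac{d\eta}\eta\lesssim\sum_{j\in\mathbb Z}2^j\,\|\hat\ell_{2^j}(x)\|_{L^4(\mathbb P)}\min\big(1,\Lambda_*^{6\epsilon}4^{-j}\big)^{3/4}.$$

Both series are bounded in $L^q(I)$, by Lemma 2 and Fubini's theorem.

*Region 2: $\mathcal N\ge C_0$ and $\Lambda_*>\eta^{-1/(2q)}$.* This region has $d\eta/\eta$ measure $O(\log\Lambda_*)$ at each $x$. The bound (24) is therefore summable on it.

*Region 3: the remaining set $\mathcal D$.* Write $m=(m+\mathcal M)-\mathcal M$. We first check that every term in Lemma 4 is summable.

- We have $\int1_{\mathcal D}\,\mathcal N^{-1/2}d\eta/\eta\le\sum_{j\ge0}2^{-j/2}\ell_{2^j}$. So $w^6\mathcal N^{-1/2}$ is summable.
- Suppose $b<c_1$. Then (14), in the direction $R^{-1}$, gives $\chi\ge1/2$. The variable $\tau=\eta/h$ is monotone in $\eta$, with $d\tau/\tau=\chi\,d\eta/\eta$. Also $b=\Lambda\tau/(1+\tau)$, which forces $\tau\le1$. Hence
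$$\int_{b<c_1}b^{1/4}\frac{d\eta}\eta\le2\int_0^1\min(1,\Lambda_*\tau)^{1/4}\frac{d\tau}\tau\lesssim\log\Lambda_*.$$
- Suppose $b\ge c_1$. Then $\tau\ge c_1/\Lambda_*$, and the same substitution gives
$$\int_{b\ge c_1}\mathsf L^2\chi\,\frac{d\eta}\eta\le\int_{c_1/\Lambda_*}^\infty\log^2(1+1/\tau)\frac{d\tau}\tau\lesssim\log^3\Lambda_*.$$
The term $\mathsf L\sqrt\sigma$ is summable by (31) and $\sigma\le1$. The term $\mathcal R$ is summable by Lemma 5.

It remains to treat $\mathcal M$. Write $\partial\tilde K_k=\tilde G_kC_k$, where $C_k=N^{-1}\partial u\,I+B_k\tilde K_k$. On $\{k\le T\}$, (14) and (18) give $\|C_k\|_F^2\lesssim\Lambda_*^2(N^{-1}+n_k^{-1})$.

The function $\tilde G_k$ is Herglotz with norm at most $1/\eta$. Consequently,

$$\int_{\mathbb R}\tilde G_k\tilde G_k^*\,dx\le\frac1\eta\int_{\mathbb R}\Im\tilde G_k\,dx\le\frac\pi\eta I.$$

We also have $\|\int\tilde G_kA\,dx\|_F^2\le\|\int\tilde G_k\tilde G_k^*dx\|\int\|A\|_F^2dx$ for any matrix function $A$. The indicators $1_{\{k\le T(z)\}}$ are predictable, so orthogonality of martingale differences and Lemma 1 give

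$$\mathbb E\Big|\int1_{\mathcal D}\,g\,\eta\mathcal M\,dx\Big|^2\lesssim\eta\int1_{\mathcal D}\,g^2\Lambda_*^2(1+\mathsf L)\,dx\lesssim\eta^{1/q}\log(e/\eta).$$

The last step uses (35). The square root of this bound is integrable against $d\eta/\eta$, which completes the proof. ∎

## Appendix D. Proof of Theorem 2

"Asymptotically Gaussian" is meant in the sense of (9). All parameters are bounded, so we may pass to subsequences along which they converge.

### A. One SCM

We first treat $\mathrm{tr}[(\hat Q(z)-\bar Q(z))A]$ for finitely many fixed nonreal $z$ and arbitrary bounded sequences $A$. By linearity, $A$ may be taken Hermitian, and real if $\varsigma=1$. Under additional conditions on $A$, the CLT in this subsection is contained in [4].

Use Appendix B with $B$ a fixed small multiple of $R^{-1/2}AR^{-1/2}$, and treat the lower half-plane by taking adjoints. Now $\sigma\asymp w\asymp1$ and $n_k\asymp\mathcal N\asymp N$. Thus $\mathbb P(T<\infty)\to0$ and $\max_k|\tilde D_k|=O_P(1/N)$. By Lemma 1, the variables $N|\xi_k|^2$ are uniformly integrable. This gives Lindeberg's condition, $\max_k|\xi_k|=o_P(1)$, and, for each fixed $|s|\le\eta/2$,

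$$\mathcal L=\sum_k\xi_k-\frac12\sum_k\mathbb E_{k-1}\xi_k^2+\frac12\sum_k\mathrm{tr}\tilde K_k^2+o_P(1). \tag{36}$$

To identify the conditional covariances, take two parameters $Z,Z'$ and bounded deterministic matrices $A_1,A_2$. Put $\Phi_k(A_1,A_2)=N\,\mathrm{tr}[A_1K_kA_2K_k']$. The rank-one inversion formula gives

$$K_k-K_{k-1}=K_{k-1}^2-K_{k-1}X_kX_k^*K_{k-1}+\text{remainder},$$

where the trace norms of the remainders sum to $o_P(1)$. By Lemma 1, the terms of $\Phi_k-\Phi_{k-1}$ that are linear in the main increments are $O(N^{-3/2})$ in $L^1$. Up to the same error, the cross term is

$$N\,(X_k^*K_{k-1}'A_1K_{k-1}X_k)(X_k^*K_{k-1}A_2K_{k-1}'X_k),$$

and each quadratic form may be replaced by its trace. Hence, uniformly in $k$,

$$\Phi_k(A_1,A_2)=\Phi_0(A_1,A_2)+\frac1N\sum_{j<k}\Phi_j(A_1,I)\Phi_j(I,A_2)+o_P(1).$$

All $\Phi_k$ are bounded, and $|\Phi_0(I,I)|\le1-c$ by (12). Gronwall's inequality gives

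$$\Phi_k(A_1,A_2)=\Phi_0(A_1,A_2)+\frac{k\,\Phi_0(A_1,I)\Phi_0(I,A_2)}{N-k\,\Phi_0(I,I)}+o_P(1). \tag{37}$$

Put $U=u\bar G=NK_0$. By (37), $\sum_k\mathrm{tr}[\tilde K_k\tilde K_k']=-\log(1-\langle UU'\rangle)+o_P(1)$. Averaging (17) over diagonal signs gives $\sum_k\mathrm{tr}[\tilde K_k\circ\tilde K_k']=\langle U\circ U'\rangle+o_P(1)$.

By (36), Lemma 1 and the martingale CLT [18, Cor. 3.1], the variables $\mathcal L$ are jointly asymptotically Gaussian. Their mean and covariance are

$$\frac\varsigma2\log(1-\langle U^2\rangle)-\frac\kappa2\langle U\circ U\rangle,\qquad-(1+\varsigma)\log(1-\langle UU'\rangle)+\kappa\langle U\circ U'\rangle. \tag{38}$$

By (17), (25) and Cauchy's formula, $\sup_{|s|\le\eta/4}|d^2\mathcal L/ds^2|=O_P(1)$. Difference quotients therefore approximate $\partial\mathcal L$ uniformly in $M$, and we may differentiate (38). For $B=R^{-1/2}AR^{-1/2}$, (14) shows that $\partial U$ is the matrix $V$ in (3). By (25), the variables $\mathrm{tr}[(\hat Q-\bar Q)A]$ are jointly asymptotically Gaussian with parameters (4) and (5). Since the sequences $A$ were arbitrary, the approximation is uniform over bounded $A$.

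We record three further facts. By (17), for bounded deterministic $A_1,A_2$,

$$\mathrm{tr}[(\hat Q-\bar Q)A_1]=O_P(1),\qquad\sum_i|(A_1(\hat Q-\bar Q)A_2)_{ii}|^2=O_P(1). \tag{39}$$

Equation (37) at $k=N$ reads

$$\langle A_1\hat QA_2\hat Q'\rangle=\langle A_1\bar QA_2\bar Q'\rangle+\frac{\langle A_1RQQ'\rangle\langle A_2RQQ'\rangle}{uu'(1-\langle UU'\rangle)}+o_P(1). \tag{40}$$

### B. Several SCMs and rational functions

For $i<j$, write

$$\mathrm{tr}[\hat Q_i\hat Q_j-\bar Q_i\bar Q_j]=\mathrm{tr}[(\hat Q_i-\bar Q_i)\bar Q_j]+\mathrm{tr}[(\hat Q_j-\bar Q_j)\hat Q_i].$$

For test functions in $\mathcal Q$, this gives $t^T\hat{\boldsymbol\zeta}_M=\sum_j\zeta_j$. Each $\zeta_j$ is a real-valued linear combination of terms $\mathrm{tr}[(\hat Q_j-\bar Q_j)A]$, where the weights $A$ are bounded and depend only on earlier SCMs. Conditionally on those SCMs, $\zeta_j$ is asymptotically Gaussian, with parameters (4) and (5) evaluated at the random weights.

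By (39), we may replace $\hat Q_i$ by $\bar Q_i$ in these parameters at the cost of $o_P(1)$. If two weights come from different SCMs, we replace them one at a time by conditioning.

There is one exception: the term $\mathrm{tr}[R_jQ_jQ_j'\,A\,R_jQ_jQ_j'\,A']$ in $\langle VV'\rangle$, when $A$ and $A'$ come from the same $\hat R_i$. For this term, (40) produces exactly the additional contribution (6).

The conditional parameters are thus asymptotically deterministic, and they add up to (7) and (8). Integrating out the SCMs in decreasing order proves (9) on $\mathcal Q$.

### C. Extension to $W^{1,p}$

Fix a large $M$. Replace $(M,N_j,R_j)$ by $(nM,nN_j,I_n\otimes R_j)$, which leaves (7) and (8) unchanged. For $f,g\in\mathcal Q$, as $n\to\infty$ the corresponding statistic converges in law to a Gaussian variable with mean $\mathfrak m_M(f,g)$ and variance $\Sigma_M(f,g)$. The constant in Theorem 1 depends only on $p$, $\theta$ and the bounds in (As1)–(As3). So (2) and Fatou's lemma give

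$$|\mathfrak m_M(f,g)|+\Sigma_M(f,g)^{1/2}\lesssim\|f\|_{1,p}\|g\|_{1,p},$$

uniformly in $M$. The same limit shows that the forms (5) and (8) are positive semidefinite. Cauchy–Schwarz then bounds the cross-covariances, which proves the continuous extension.

Finally, approximate the test functions by elements of $\mathcal Q$. By (2) and the bounds just obtained, both terms in (9) change by arbitrarily small amounts, uniformly for large $M$. This proves (9). ∎

## Appendix E. Proof of Proposition 1

By continuity, we may take test functions in $\mathcal Q$. The part of (8) involving the $\mathfrak c_k$ is positive semidefinite. For distinct pairs, the part involving $\varrho$ is diagonal. It suffices to bound each of its entries from below.

Consider one SCM. Let $r_a$ be the eigenvalues of $R$, and put $q_a=1/(r_a-\omega)$. A kernel in $(z,z')$ defines a bilinear form on $\mathcal Q$. Kernels $\sum_nh_n(z)h_n(z')$ with $h_n(\bar z)=\overline{h_n(z)}$ define positive forms, and they are closed under products. Write $\preceq$ for the resulting order. Set

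$$\Gamma=\frac1N\sum_mr_m^2q_mq_m',\qquad k=\frac1{uu'}\sum_{n\ge0}\Gamma^n,\qquad\mathcal V_{ab}=r_ar_b\,q_aq_a'\,q_bq_b'\,k.$$

The identity $q_m=q_b(1+(r_b-r_m)q_m)$ gives

$$q_mq_m'\preceq2q_bq_b'\big(1+(r_b-r_m)^2q_mq_m'\big).$$

Summing over $m$ yields $\Gamma\preceq Cq_bq_b'(1+\Gamma)$. Since $\Gamma k\preceq k$, it follows that $\mathcal V_{ab}\succeq c\,q_aq_a'\,\Gamma k$.

Let $\nu^a$ be the probability measure with Stieltjes transform $q_a/u$. Using $\omega-\omega'=(z-z')/(1-\Gamma)$, the kernel of the covariance form under $\nu^a$ is

$$\frac{q_a/u-q_a'/u'}{z-z'}-\frac{q_aq_a'}{uu'}=r_a\,q_aq_a'\,k\,\frac1N\sum_mr_mq_mq_m'\preceq C\,q_aq_a'\,\Gamma k.$$

Next, $\Im(q_a/u)=(\eta+r_ah)|q_a|^2/|u|^2$. For bounded $z$, (13) gives $|q_a|\gtrsim1$, while (12) gives $M^{-1}\sum_m|q_m|^2\lesssim1$. By Stieltjes inversion, $\nu^a\ge c\mu$. We conclude that $\mathcal V_{ab}\ge c\,\mathrm{Cov}_\mu$ as quadratic forms, for all $a$ and $b$.

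Finally, let $P_{ac}$ be the squared modulus of the inner product between the $a$th eigenvector of $R_i$ and the $c$th eigenvector of $R_j$. Then $\sum_{a,c}P_{ac}=M$, and (6) reads

$$\varrho_{ij}=\frac{1+\varsigma}{N_iN_j}\sum_{a,b,c,d}P_{ac}P_{bd}\;\mathcal V^{(i)}_{ab}\otimes\mathcal V^{(j)}_{cd}\ \ge\ c'\,\mathrm{Cov}_{\mu_i}\otimes\mathrm{Cov}_{\mu_j}.$$

The tensor product of covariances, evaluated at $F_r$, is one quarter of the integral in Proposition 1. ∎
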